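\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bigO}{\mathrm{O}}
\newcommand{\smallo}{\mathrm{o}}

\begin{document}

\title{A Short Proof of the Third-Order Expansion of the Smooth R\'enyi Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of Sakai and Tan's third-order expansion of the smooth R\'enyi entropy of a stationary memoryless source, under their original hypotheses.
We bound the entropy from above and from below by the same Gaussian integral, evaluated at two slightly shifted values of the smoothing parameter.
One integration by parts then gives all three terms.
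The argument needs neither the optimal smoothing distribution nor any estimate of the probability that the information density lies in a short interval.
We also shorten the proofs of their two conditional expansions, and we identify the constant term for nonlattice sources.
\end{abstract}

\section{Introduction}

The R\'enyi entropy of order $0<\alpha<1$ determines the best performance in source coding with an exponential cost \cite{campbell}, in guessing \cite{arikan}, and in task encoding \cite{bunte}.
When an error probability $\eps$ is tolerated, this role passes to the smooth R\'enyi entropy $H_\alpha^\eps$ of Renner and Wolf \cite{renner}; see \cite{kuzuoka,sakai}.
The main theorem of Sakai and Tan \cite[Theorem~1]{sakai} describes $H_\alpha^\eps$ for a block $X^n$ of independent and identically distributed (i.i.d.) symbols from a countable alphabet.
If the information density has positive variance and a finite third absolute moment, it gives
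\begin{align}
H_\alpha^\eps(X^n)=n\,H(X)-\sqrt{n\,V(X)}\,\Phi^{-1}(\eps)-\frac{1}{2(1-\alpha)}\log n+\bigO(1).
\label{eq:intro}
\end{align}
The theorem also gives first-order expansions when the variance is zero or merely finite.

To our knowledge, theirs is the only proof in the literature, and later work such as \cite{saito} quotes the result.
That proof starts from Koga's majorization formula for the optimal smoothing \cite{koga}.
It passes to a randomized cutoff of an exponential moment, controls a leftover atom by the min-entropy, and locates the cutoff point.
It then bounds the moment from above by the method of \cite[Lemma~47]{ppv}, and from below by summing over $\lceil\log n\rceil$ windows of a suitably tuned width.
The two first-order statements are deduced separately from a theorem on conditional entropies.

\subsection{Main Contributions}

We prove all of \cite[Theorem~1]{sakai} from the definition of $H_\alpha^\eps$.
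The steps listed above are replaced by one elementary inequality (Lemma~\ref{lem:compare}) and one integral.
Beyond calculus, we use only the central limit theorem and the Berry--Esseen theorem.
The latter is also used in the original proof.

The difficulty in \eqref{eq:intro} is that the $\log n$ term comes from a factor of order $n^{-1/2}$, and the error $\delta$ of the normal approximation has the same order.
An additive error of this size can wipe out the lower bound.
We instead move $\delta$ into the smoothing parameter, and show that
\begin{align}
I(\eps+\delta)\le \e^{(1-\alpha)H_\alpha^\eps(X^n)}\le I(\eps-3\delta)
\end{align}
for an explicit Gaussian integral $I$.
Shifting the argument of $I$ by $\bigO(n^{-1/2})$ changes its value by only a bounded factor, so a single calculation proves both halves of \eqref{eq:intro}.

We add two complements, which the main proof does not use.
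The first is the constant term of \eqref{eq:intro} for nonlattice sources.
The second is a short proof of the conditional expansions \cite[Theorems~2 and~3]{sakai}.

\subsection{Other Related Works}

\subsubsection{Fixed-Length Source Coding}
The analogue of \eqref{eq:intro} for $\alpha=0$ goes back to Strassen \cite{strassen}.
Kontoyiannis and Verd\'u \cite{kv} proved it with explicit constants, by separate achievability and converse arguments.
Tan \cite{tan2026} gives a recent account of the window argument for it.
Hayashi \cite{hayashi} derived constant-order expansions for this and related problems from Edgeworth expansions and strong large deviations.

\subsubsection{Integrals of the Information Spectrum}
The ingredients of our proof have precedents.
The closest is the proof of \cite[Theorem~6]{kv}, which writes the number of probability masses above a threshold as an integral of the information spectrum.
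This is the case of equality in \eqref{eq:layer} below, with $\alpha=0$.
Kostina, Polyanskiy, and Verd\'u \cite{kpv} evaluated the mean of a cutoff sum by integrating a nonuniform Berry--Esseen bound.
Combining integration by parts with a normal approximation is a standard way to estimate exponentially weighted tails; see, e.g., \cite{chen}.
It is also standard to select a threshold by adjusting $\eps$ by the Berry--Esseen error \cite{ppv,tan2014}.
Our step is to make this adjustment under the integral sign, for every admissible smoothing at once.

\subsection{Paper Organization}

Section~\ref{sec:main} contains the entire proof of the main theorem.
Section~\ref{sec:cond} treats side-information, and Section~\ref{sec:end} closes the note.
The constant term is derived in the Appendix.

\section{Asymptotics of Smooth R\'enyi Entropies}

\subsection{The Unconditional Entropy}
\label{sec:main}

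Logarithms are natural; passing to bits multiplies every term of \eqref{eq:intro} by the same constant.
We fix $0<\alpha<1$ and $0<\eps<1$ throughout, and write
\begin{align}
s\coloneqq 1-\alpha,\qquad z\coloneqq\Phi^{-1}(\eps),\qquad |u|_+\coloneqq\max\{u,0\},
\end{align}
where $\Phi$ is the standard normal distribution function.
Its density is denoted by $\varphi$.

Let $X$ have distribution $P$ on a countable alphabet, from which symbols of probability zero have been discarded.
Call a function $Q$ \emph{admissible} for $P$ if $0\le Q\le P$ and $\sum_x Q(x)\ge 1-\eps$.
The smooth R\'enyi entropy \cite{renner} is
\begin{align}
H_\alpha^\eps(X)=H_\alpha^\eps(P)\coloneqq\frac1s\log\inf_{Q\ \mathrm{admissible}}\ \sum_x Q(x)^\alpha .
\end{align}
The information density is $\iota(x)\coloneqq-\log P(x)$, and $Q\{\iota>t\}$ means the sum of $Q(x)$ over all $x$ with $\iota(x)>t$.
The mean, the variance, and the third absolute central moment of $\iota(X)$ are denoted by $H(X)$, $V(X)$, and $T(X)$.
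A hypothesis on a variance includes the finiteness of the corresponding mean.

\begin{theorem}[{Sakai and Tan \cite[Theorem~1]{sakai}}]
\label{th:main}
Let $X^n$ consist of $n$ independent copies of $X$, and let $n\to\infty$.
\begin{enumerate}
\item[(i)] If $V(X)=0$, then $H_\alpha^\eps(X^n)=n\,H(X)+\bigO(1)$.
\item[(ii)] If $0<V(X)<\infty$, then $H_\alpha^\eps(X^n)=n\,H(X)+\bigO(\sqrt n)$.
\item[(iii)] If $V(X)>0$ and $T(X)<\infty$, then \eqref{eq:intro} holds.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
We begin with a bound that holds for every distribution $P$.

\begin{lemma}
\label{lem:compare}
Let $G:\mathbb R\to\mathbb R$ be continuous, with $G(-\infty)=1$ and $G(\infty)=0$.
If $|P\{\iota>t\}-G(t)|\le\delta<\eps/3$ for all $t$, then
\begin{align}
I(\eps+\delta)\le \e^{sH_\alpha^\eps(P)}\le I(\eps-3\delta),
\qquad\text{where}\quad
I(\eta)\coloneqq\int_{-\infty}^{\infty}s\,\e^{st}\,|G(t)-\eta|_+\dd t .
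\end{align}
\end{lemma}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:compare}]
If $0\le Q\le P$, then $Q^\alpha\ge QP^{-s}=Q\,\e^{s\iota}$.
Writing $\e^{s\iota}=\int_{-\infty}^{\iota}s\,\e^{st}\dd t$ and exchanging the sum and the integral, we get
\begin{align}
\sum_x Q(x)^\alpha\ge\sum_x Q(x)\,\e^{s\iota(x)}=\int_{-\infty}^{\infty}s\,\e^{st}\,Q\{\iota>t\}\dd t,
\label{eq:layer}
\end{align}
with equality when $Q(x)\in\{0,P(x)\}$ for all $x$.

An admissible $Q$ removes mass at most $\eps$ from $P$, so
\begin{align}
Q\{\iota>t\}\ge|P\{\iota>t\}-\eps|_+\ge|G(t)-(\eps+\delta)|_+ .
\end{align}
Inserting this into \eqref{eq:layer} gives the lower bound.

For the upper bound, choose $\tau$ with $G(\tau)=\eps-\delta$, so that $\eps-2\delta\le P\{\iota>\tau\}\le\eps$.
Then $Q=P\,\mathbf 1_{\{\iota\le\tau\}}$ is admissible, attains equality in \eqref{eq:layer}, and satisfies
\begin{align}
Q\{\iota>t\}=|P\{\iota>t\}-P\{\iota>\tau\}|_+\le|G(t)-(\eps-3\delta)|_+ .
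\end{align}
Hence $\sum_x Q(x)^\alpha\le I(\eps-3\delta)$.
\end{IEEEproof}

Now let $P$ be the distribution of $X^n$.
Its information density $\iota$ is a sum of $n$ i.i.d.\ terms, with total mean $\mu_n=n\,H(X)$ and total variance $\sigma_n^2=n\,V(X)$.

If $V(X)=0$, then $\iota\equiv\mu_n$.
By \eqref{eq:layer}, every admissible $Q$ satisfies $(1-\eps)\,\e^{s\mu_n}\le\sum Q^\alpha\le\sum P^\alpha=\e^{s\mu_n}$, which proves (i).

If $0<V(X)<\infty$, take
\begin{align}
G(t)=\Phi\Big(\frac{\mu_n-t}{\sigma_n}\Big),\qquad \delta_n=\sup_t|P\{\iota>t\}-G(t)| .
\end{align}
The central limit theorem gives $\delta_n\to0$, the convergence being uniform because $\Phi$ is continuous.
Thus Lemma~\ref{lem:compare} applies for large $n$.
Let $\eta_n$ be either $\eps+\delta_n$ or $\eps-3\delta_n$.
Since $\Phi^{-1}$ is differentiable at $\eps$, we have $z_n\coloneqq\Phi^{-1}(\eta_n)=z+\bigO(\delta_n)$.
Then
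\begin{align}
I(\eta_n)
&\overset{\text{(a)}}{=}\e^{s(\mu_n-\sigma_nz_n)}\int_0^\infty s\,\e^{-su}\Big(\Phi\Big(z_n+\frac{u}{\sigma_n}\Big)-\Phi(z_n)\Big)\dd u\notag\\
&\overset{\text{(b)}}{=}\frac{\e^{s(\mu_n-\sigma_nz_n)}}{\sigma_n}\int_0^\infty \e^{-su}\,\varphi\Big(z_n+\frac{u}{\sigma_n}\Big)\dd u\notag\\
&\overset{\text{(c)}}{=}\frac{\e^{s(\mu_n-\sigma_nz_n)}}{\sigma_n}\Big(\frac{\varphi(z)}{s}+\smallo(1)\Big),
\label{eq:gauss}
\end{align}
where
\begin{itemize}
\item (a) is the substitution $t=\mu_n-\sigma_nz_n-u$, under which $G(t)>\eta_n$ becomes $u>0$,
\item (b) is an integration by parts, and
\item (c) is dominated convergence, as $\varphi$ is bounded, $z_n\to z$, and $\sigma_n\to\infty$.
\end{itemize}
Taking logarithms in both bounds of Lemma~\ref{lem:compare}, we obtain
\begin{align}
H_\alpha^\eps(X^n)=\mu_n-\sigma_nz-\frac1s\log\sigma_n+\bigO(1+\sigma_n\delta_n).
\label{eq:master}
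\end{align}
Since $\delta_n\to0$, this proves (ii).
If $T(X)<\infty$, the Berry--Esseen theorem \cite[Section~XVI.5, Theorem~1]{feller} states that $\delta_n\le 3\,T(X)\,V(X)^{-3/2}\,n^{-1/2}$.
So $\sigma_n\delta_n$ is bounded, and \eqref{eq:master} proves (iii).
\end{IEEEproof}

\begin{remark}
Formula \eqref{eq:master} sharpens (ii): a positive finite variance already gives
$H_\alpha^\eps(X^n)=n\,H(X)-\sqrt{n\,V(X)}\,z+\smallo(\sqrt n)$.
Also, its derivation used independence only to control $\delta_n$.
It therefore holds for any sequence of discrete sources and any numbers $\mu_n$ and $\sigma_n\to\infty$ for which $\delta_n\to0$.
\end{remark}

A more accurate choice of $G$ in Lemma~\ref{lem:compare} gives the next term of the expansion.
A random variable is called \emph{nonlattice} if its distribution is not concentrated on any set $a+h\mathbb Z$.

\begin{proposition}
\label{prop:const}
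Suppose that $T(X)<\infty$ and that the single-letter information density $\iota(X)$ is nonlattice.
With $\kappa\coloneqq\mathbb E[(\iota(X)-H(X))^3]$, the $\bigO(1)$ term in \eqref{eq:intro} equals
\begin{align}
\frac{\kappa\,(z^2-1)}{6\,V(X)}+\frac1s\log\frac{\varphi(z)}{s\sqrt{V(X)}}+\smallo(1).
\label{eq:const}
\end{align}
\end{proposition}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:const}]
The calculation is given in the Appendix.
\end{IEEEproof}

At $s=1$, the expression \eqref{eq:const} agrees with the constant term stated by Strassen \cite{strassen} for fixed-length coding.

\subsection{The Two Conditional Entropies}
\label{sec:cond}

Let $(X,Y)$ be a pair on countable alphabets, with $P_Y(y)>0$ for all $y$.
Write $P_y$ for the distribution of $X$ given $Y=y$.
In this subsection $\iota(x,y)\coloneqq-\log P_y(x)$, and sums run over the support of $P_{X,Y}$.
The mean and the variance of $\iota(X,Y)$ are $H(X\mid Y)$ and $U(X\mid Y)$.
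The conditional entropies of Kuzuoka \cite{kuzuoka} and of Sakai and Tan \cite{sakai} are, respectively,
\begin{align}
H_\alpha^\eps(X\mid Y)&\coloneqq\frac{\alpha}{s}\log\inf_Q\sum_y\Big(\sum_xQ(x,y)^\alpha\Big)^{1/\alpha},\\
\check H_\alpha^\eps(X\mid Y)&\coloneqq\frac{\alpha}{s}\log\sum_yP_Y(y)\,\e^{(s/\alpha)H_\alpha^\eps(P_y)},
\label{eq:check}
\end{align}
where $Q$ ranges over the functions admissible for $P_{X,Y}$.
Let $H^{(\alpha)}(X\mid Y)$ be the right-hand side of \eqref{eq:check} with the Shannon entropy $H(P_y)$ in place of $H_\alpha^\eps(P_y)$, and put $V^*\coloneqq\sup_yV(P_y)$.

\begin{theorem}[{Sakai and Tan \cite[Theorems~2 and~3]{sakai}}]
\label{th:cond}
Let $(X^n,Y^n)$ consist of $n$ independent copies of $(X,Y)$.
Then
\begin{align}
H_\alpha^\eps(X^n\mid Y^n)&=n\,H(X\mid Y)+\bigO\big(1+\sqrt{n\,U(X\mid Y)}\big)&&\text{if } U(X\mid Y)<\infty,\label{eq:avg}\\
\check H_\alpha^\eps(X^n\mid Y^n)&=n\,H^{(\alpha)}(X\mid Y)+\bigO\big(1+\sqrt{n\,V^*}\big)&&\text{if } V^*<\infty.\label{eq:max}
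\end{align}
The implied constants depend only on $\alpha$ and $\eps$, and both sides of \eqref{eq:max} may be infinite.
\end{theorem}

The zero-variance cases in \cite{sakai} are $U(X\mid Y)=0$ and $V^*=0$, where the remainders become $\bigO(1)$.

\begin{IEEEproof}[Proof of Theorem~\ref{th:cond}]
Consider first a single pair, with $H=H(X\mid Y)$ and $U=U(X\mid Y)<\infty$.
Put $w_Q(y)=\sum_x(Q(x,y)/P_Y(y))^\alpha$.
Then $\e^{sH_\alpha^\eps(X\mid Y)}$ is the infimum over $Q$ of the $L^{1/\alpha}$-norm of $w_Q(Y)$.
This norm lies between $\mathbb E[w_Q(Y)]$ and $\sup_yw_Q(y)$.

Set $a=H-\sqrt{2U/(1-\eps)}$ and $b=H+\sqrt{U/\eps}$.
Chebyshev's inequality gives $P_{X,Y}\{\iota<a\}\le(1-\eps)/2$ and $P_{X,Y}\{\iota>b\}\le\eps$; both probabilities are zero if $U=0$.
As in \eqref{eq:layer}, every admissible $Q$ satisfies
\begin{align}
\mathbb E[w_Q(Y)]\ge\sum_{x,y}Q(x,y)\,\e^{s\iota(x,y)}\ge\e^{sa}\,Q\{\iota\ge a\}\ge\frac{1-\eps}{2}\,\e^{sa}.
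\end{align}
The admissible choice $Q=P_{X,Y}\mathbf 1_{\{\iota\le b\}}$ has $w_Q(y)\le\sum_xP_y(x)\,\e^{sb}=\e^{sb}$ for all $y$.
Hence, with $C$ depending only on $\alpha$ and $\eps$,
\begin{align}
|H_\alpha^\eps(X\mid Y)-H|\le C\,(1+\sqrt U).
\label{eq:cheb}
\end{align}

Applying \eqref{eq:cheb} to $(X^n,Y^n)$ gives \eqref{eq:avg}.
Applying it with constant side-information to $P_{y_1}\times\dots\times P_{y_n}$ gives
\begin{align}
\Big|H_\alpha^\eps(P_{y_1}\times\dots\times P_{y_n})-\sum_{i=1}^nH(P_{y_i})\Big|\le C\,(1+\sqrt{n\,V^*})
\end{align}
for all $y_1,\dots,y_n$.
After we insert this into \eqref{eq:check} for $(X^n,Y^n)$, the sum over $(y_1,\dots,y_n)$ factorizes and yields \eqref{eq:max}.
\end{IEEEproof}

\section{Concluding Remarks}
\label{sec:end}

Lemma~\ref{lem:compare} turns a uniform approximation of the information spectrum into two-sided bounds on the smooth R\'enyi entropy.
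The central limit theorem then gives the second-order term, the Berry--Esseen theorem gives the third, and the Edgeworth expansion gives the constant for nonlattice sources.
The factor $1/\sigma_n$ in \eqref{eq:gauss} is the normalization of the Gaussian density.
Together with the prefactor $1/(1-\alpha)$ in the definition of the entropy, it explains the coefficient of $\log n$ in \eqref{eq:intro}.

\appendix[Proof of Proposition~\ref{prop:const}]

A nonlattice variable has positive variance.
Keep the notation $P$, $\iota$, $\mu_n$, $\sigma_n$ from the proof of Theorem~\ref{th:main}, and put
\begin{align}
\Psi_n(w)\coloneqq\Phi(w)+\frac{\kappa\,(w^2-1)}{6\,V(X)\,\sigma_n}\,\varphi(w),
\qquad G(t)=\Psi_n\Big(\frac{\mu_n-t}{\sigma_n}\Big).
\end{align}
For i.i.d.\ nonlattice summands with a finite third absolute moment, the one-term Edgeworth expansion \cite[Section~XVI.4, Theorem~1]{feller} states that $\sup_t|P\{\iota>t\}-G(t)|=\smallo(n^{-1/2})$.
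Lemma~\ref{lem:compare} does not require $G$ to be monotone.
It therefore suffices to evaluate $I(\eta_n)$ for an arbitrary sequence $\eta_n=\eps+\smallo(1/\sigma_n)$.

We have $\Psi_n\to\Phi$ and $\Psi_n'\to\varphi$ uniformly on $\mathbb R$.
For large $n$, it follows that $\Psi_n$ is below $\eta_n$ on $(-\infty,z-1]$, strictly increasing on $[z-1,z+1]$, and above $\eta_n$ on $[z+1,\infty)$.
Thus $\{w:\Psi_n(w)>\eta_n\}=(z_n,\infty)$ for a point $z_n$ with $\Psi_n(z_n)=\eta_n$.
This equation gives first $z_n\to z$, and then
\begin{align}
\sigma_n\big(\Phi(z_n)-\Phi(z)\big)\to-\frac{\kappa\,(z^2-1)}{6\,V(X)}\,\varphi(z).
\end{align}
By the mean value theorem,
\begin{align}
-\sigma_nz_n=-\sigma_nz+\frac{\kappa\,(z^2-1)}{6\,V(X)}+\smallo(1).
\label{eq:quantile}
\end{align}
The three steps of \eqref{eq:gauss} remain valid with $\Psi_n$ and $\Psi_n'$ in place of $\Phi$ and $\varphi$ inside the integrals.
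They give
\begin{align}
\frac1s\log I(\eta_n)=\mu_n-\sigma_nz_n+\frac1s\log\frac{\varphi(z)}{s\,\sigma_n}+\smallo(1).
\end{align}
Substituting \eqref{eq:quantile} and $\sigma_n=\sqrt{n\,V(X)}$ proves \eqref{eq:const}.
\hfill\IEEEQED

\begin{thebibliography}{99}

\bibitem{campbell}
L.~L. Campbell, ``A coding theorem and R\'enyi's entropy,'' \emph{Inf.\ Control}, vol.~8, no.~4, pp.~423--429, 1965.

\bibitem{arikan}
E.~Ar{\i}kan, ``An inequality on guessing and its application to sequential decoding,'' \emph{IEEE Trans.\ Inf.\ Theory}, vol.~42, no.~1, pp.~99--105, 1996.

\bibitem{bunte}
C.~Bunte and A.~Lapidoth, ``Encoding tasks and R\'enyi entropy,'' \emph{IEEE Trans.\ Inf.\ Theory}, vol.~60, no.~9, pp.~5065--5076, 2014.

\bibitem{renner}
R.~Renner and S.~Wolf, ``Simple and tight bounds for information reconciliation and privacy amplification,'' in \emph{Advances in Cryptology---ASIACRYPT 2005}, pp.~199--216.

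\bibitem{kuzuoka}
S.~Kuzuoka, ``On the conditional smooth R\'enyi entropy and its applications in guessing and source coding,'' \emph{IEEE Trans.\ Inf.\ Theory}, vol.~66, no.~3, pp.~1674--1690, 2020.

\bibitem{sakai}
Y.~Sakai and V.~Y.~F. Tan, ``Asymptotic expansions of smooth R\'enyi entropies and their applications,'' arXiv:2003.05545, Mar.\ 2020. Theorem numbers refer to this version.

\bibitem{saito}
S.~Saito, ``Soft guessing under log-loss distortion allowing errors,'' arXiv:2307.11306, 2023.

\bibitem{koga}
H.~Koga, ``Characterization of the smooth R\'enyi entropy using majorization,'' in \emph{Proc.\ IEEE Inf.\ Theory Workshop}, 2013.

\bibitem{ppv}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans.\ Inf.\ Theory}, vol.~56, no.~5, pp.~2307--2359, 2010.

\bibitem{strassen}
V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Trans.\ 3rd Prague Conf.\ Inf.\ Theory}, 1962, pp.~689--723.

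\bibitem{kv}
I.~Kontoyiannis and S.~Verd\'u, ``Lossless data compression at finite blocklengths,'' arXiv:1212.2668, 2012.

\bibitem{tan2026}
V.~Y.~F. Tan, ``Third-order asymptotics for fixed-length lossy compression of discrete memoryless sources,'' arXiv:2611.13573, 2026.

\bibitem{hayashi}
M.~Hayashi, ``Semi-finite length analysis for information theoretic tasks,'' arXiv:1811.00262, 2018.

\bibitem{kpv}
V.~Kostina, Y.~Polyanskiy, and S.~Verd\'u, ``Variable-length compression allowing errors,'' \emph{IEEE Trans.\ Inf.\ Theory}, vol.~61, no.~8, pp.~4316--4330, 2015.

\bibitem{chen}
P.-N. Chen, Y.~S. Han, C.~R.~P. Hartmann, and H.-B. Wu, ``Analysis of sequential decoding complexity using the Berry--Esseen inequality,'' arXiv:cs/0701026, 2007.

\bibitem{tan2014}
V.~Y.~F. Tan, ``Asymptotic estimates in information theory with non-vanishing error probabilities,'' \emph{Found.\ Trends Commun.\ Inf.\ Theory}, vol.~11, no.~1--2, pp.~1--184, 2014.

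\bibitem{feller}
W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol.~2, 2nd~ed. New York: Wiley, 1971.

\end{thebibliography}

\end{document}
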